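# Exact steady-state coherence of an Anderson-localized Tonks-Girardeau gas in weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order coherence of a Tonks-Girardeau gas released from a harmonic trap into a one-dimensional (1D) Gaussian random potential. In the limit of weak disorder we derive the full steady-state distribution of the degree of coherence between two points of the cloud, for every particle number $N$. This distribution does not depend on the realization of the disorder. As one point moves into a tail, the coherence reaches a plateau, whose height we obtain explicitly. The plateau vanishes if the other point is the center of the trap, and it is positive otherwise. The two tails become fully coherent with each other, although the whole cloud lies between them. For white noise we also find the exact exponential rate at which the plateau decreases with $N$.

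## I. Introduction

Multiple scattering in a random medium can stop a wave from spreading [1]. With ultracold atoms this effect, Anderson localization, is observed by opening a trap and letting the cloud expand along a disordered waveguide [2]. A condensate is then described by a single wave function. For a partially coherent gas there is a further question: how much coherence remains between distant parts of the cloud after the expansion has stopped?

The Tonks-Girardeau gas of impenetrable bosons is well suited to this question, because its dynamics maps onto that of free fermions [3]. Radić, Bačić, Jukić, Segev, and Buljan [4] simulated its release for $N=13$. They found a localized steady state in which the degree of coherence between the center and the tails levels off at a plateau. They attributed the plateau to the slower decay of the highest orbitals, and they expected it to decrease with $N$. Related studies concern hard-core lattice bosons [5] and partially incoherent light [6].

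The closest rigorous work is by Seiringer and Warzel [7], who built on lattice results of Sims and Warzel [8]. Assuming single-particle localization in the occupied energy range, they proved that transport is absent and that the one-body density matrix decays exponentially. These are upper bounds. They do not determine the degree of coherence, which in the tails is a ratio of two small quantities.

More is known about a single particle in weak disorder. Berezinskii and Gogolin found the disorder-averaged density at fixed energy [9]. Superpositions of energies, and their nonexponential tails, were treated in Refs. [10,11]. The scaling limit of the transfer matrix was constructed in Ref. [12], and the Brownian shape of the eigenfunctions in Ref. [13]. Dumaz and Labbé have studied the limiting stochastic Dirac operator, recently on the whole line, and they report that it arises generically at small disorder [14]. The bosonic coherence requires additional information, since it depends nonlinearly on all $N$ orbitals at the same instant and in the same realization. To our knowledge it has not been calculated.

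Here we calculate its complete steady-state distribution in the weak-disorder limit, Eqs. (6) and (7). From it we prove that the plateau exists for every $N$ and find its height, Eq. (15), and its decay with $N$, Eq. (18). This confirms the mechanism proposed in Ref. [4], with one correction: the center of the trap is the only reference point for which the plateau disappears at weak disorder.

Section II recalls the model. Section III contains the main result and its consequences, and Section IV concludes. The single-particle statements that we need are proved in the Appendices.

## II. Tonks-Girardeau model

We consider $N\ge2$ impenetrable bosons in units $\hbar=2m=1$. Their wave function is the Slater determinant of $N$ orthonormal orbitals $\psi_j(x,t)$, multiplied by $\prod_{i<j}\mathrm{sgn}(x_i-x_j)$. Each orbital obeys the single-particle Schrödinger equation [3].

Let $\boldsymbol\psi$ be the column vector of the orbitals. For $x\le y$, the formula of Pezer and Buljan [15] for the one-body density matrix reads

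$$
\rho_B(x,y,t)=\boldsymbol\psi(x,t)^\dagger\,(\mathrm{adj}\,\mathbf P)\,\boldsymbol\psi(y,t),\qquad
\mathbf P(x,y,t)=1-2\int_x^y\boldsymbol\psi\boldsymbol\psi^\dagger\,dx' . \tag{1}
$$

Here adj is the adjugate, equal to $\mathbf P^{-1}\det\mathbf P$ when $\mathbf P$ is invertible. The degree of first-order coherence is

$$
\mu_B(x,y,t)=\frac{\rho_B(x,y,t)}{|\boldsymbol\psi(x,t)|\,|\boldsymbol\psi(y,t)|}. \tag{2}
$$

The eigenvalues of $\mathrm{adj}\,\mathbf P$ are the products of $N-1$ eigenvalues of $\mathbf P$, and $-1\le\mathbf P\le1$. Hence $|\mu_B|\le\|\mathrm{adj}\,\mathbf P\|\le1$ [7].

## III. Analytical results on Anderson localization in a Tonks-Girardeau gas

We use the protocol of Ref. [4]. The gas is prepared in the ground state of $V_D(x)+\nu^2x^2$. For $t>0$ the orbitals evolve with $H=-\partial_x^2+V_D(x)$. There are hard walls at $x=\pm L$. The disordered potential is

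$$
V_D(x)=\sqrt\varepsilon\,U(x),\qquad U(x)=\int w(x-x')\,dB(x'), \tag{3}
$$

where $B$ is a standard Brownian motion. The kernel $w\ge0$ has bounded variation, unit integral, and support in $[0,\sigma]$, so $\sigma$ is the correlation length. We assume that $S(q)=|\int w(x)e^{iqx}dx|^2$ has no real zeros; an example is $w=2(\sigma-x)/\sigma^2$. We also allow white noise, for which $w=\delta$, $\sigma=0$, and $S=1$.

An overbar denotes the infinite-time average, and $\mathbb E$ denotes the disorder average. The time average is taken first. The weak-disorder limit is then $\varepsilon\to0$ at fixed $N$, $\nu$, and $w$. The box may grow arbitrarily fast; we require only $\varepsilon L\to\infty$. The cloud spreads over a distance of order $1/\varepsilon$, so we write $x=\xi/\varepsilon$ and $y=\eta/\varepsilon$.

In these units the mean free path is $\ell(k)=2k^2/S(2k)$. Gogolin's profile [9] at wave number $k$ is $p_k(\xi)=p(\xi/\ell(k))/\ell(k)$, where

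$$
p(s)=\frac{\pi^2}{32}\int_0^\infty\frac{\omega(1+\omega^2)^2\sinh\pi\omega}{(1+\cosh\pi\omega)^2}\,e^{-(1+\omega^2)|s|/8}\,d\omega . \tag{4}
$$

This function has unit integral and maximum $p(0)=1/6$, and $\ln p(s)\sim-|s|/8$ at large $|s|$.

Let $\mathbf h(k)$ be the vector of the first $N$ normalized oscillator states in momentum space, $h_j\propto H_{j-1}(k/\sqrt\nu)\,e^{-k^2/2\nu}$. We define two $N\times N$ matrices,

$$
\mathbf C(\xi)=\int_{-\infty}^\infty\mathbf h(k)\mathbf h(k)^T\,p_k(\xi)\,dk,\qquad
\mathcal P(\xi,\eta)=1-2\int_\xi^\eta\mathbf C(\xi')\,d\xi' . \tag{5}
$$

The matrix $\mathbf C$ is even in $\xi$ and satisfies $\int\mathbf C\,d\xi=1$. It is finite and positive definite for $\xi\ne0$.

Our main result is the following. *Let $\mathbf g$ and $\mathbf g'$ be independent circular complex Gaussian vectors with covariances $\mathbf C(\xi)$ and $\mathbf C(\eta)$, let $\langle\cdots\rangle$ be the average over them, and set*

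$$
\mu(\xi,\eta)=\frac{\mathbf g^\dagger\,[\mathrm{adj}\,\mathcal P(\xi,\eta)]\,\mathbf g'}{|\mathbf g|\,|\mathbf g'|}. \tag{6}
$$

*Then, for every $N$, every continuous function $F$ on the closed unit disk, and every $K<\infty$,*

$$
\lim_{\varepsilon\to0}\iint_{-K<\xi<\eta<K}\mathbb E\left|\,\overline{F\big(\mu_B(\xi/\varepsilon,\eta/\varepsilon,t)\big)}-\big\langle F(\mu(\xi,\eta))\big\rangle\right|d\xi\,d\eta=0 . \tag{7}
$$

The disorder average stands outside the absolute value. Equation (6) therefore gives the statistics of $\mu_B$ over time in one typical realization, at a typical pair of points.

To prove Eq. (7), we expand the orbitals in the real eigenfunctions $\phi_\alpha$ of $H$, extended by zero beyond the walls:

$$
\boldsymbol\psi(x,t)=\sum_\alpha\mathbf c_\alpha\phi_\alpha(x)e^{-iE_\alpha t}. \tag{8}
$$

The initial orbitals have finite energy, so this series converges uniformly in $x$ and in the phases. Appendix A shows that the $E_\alpha$ are almost surely rationally independent. By Weyl's equidistribution theorem, time averages then equal averages over independent uniform phases. This applies to $F(\mu_B)$, which is bounded and is continuous except where $\boldsymbol\psi(x)$ or $\boldsymbol\psi(y)$ vanishes. That set of phases has measure zero, because $\psi_1(x,0)$ has no nodes.

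We next introduce

$$
\Gamma(\xi,\eta)=\frac1\varepsilon\sum_\alpha\mathbf c_\alpha\mathbf c_\alpha^\dagger\,\phi_\alpha(x)\phi_\alpha(y),\qquad
m(\xi)=\frac1\varepsilon\sup_\alpha|\mathbf c_\alpha|^2\phi_\alpha(x)^2 . \tag{9}
$$

Appendices B and C prove that, with a suitable choice of constant phases for the orbitals,

$$
\mathbb E\int\|\Gamma(\xi,\xi)-\mathbf C(\xi)\|\,d\xi\to0, \tag{10a}
$$

$$
\mathbb E\iint_{|\xi|,|\eta|<K}\|\Gamma(\xi,\eta)\|\,d\xi\,d\eta\to0, \tag{10b}
$$

$$
\mathbb E\int m(\xi)\,d\xi\to0. \tag{10c}
$$

These relations first imply that $\mathbf P$ stops fluctuating. Its time average is $1-2\int_\xi^\eta\Gamma(\xi',\xi')d\xi'$, which tends to $\mathcal P$ by Eq. (10a). Its variance in the Hilbert-Schmidt norm is

$$
\overline{\|\mathbf P-\overline{\mathbf P}\|_2^2}
=4\sum_{\alpha\ne\beta}|\mathbf c_\alpha|^2|\mathbf c_\beta|^2\Big(\int_x^y\phi_\alpha\phi_\beta\Big)^2
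\le4N\sup_\beta|\mathbf c_\beta|^2\le4N\int m\,d\xi , \tag{11}
$$

by Bessel's inequality and $\sum_\alpha|\mathbf c_\alpha|^2=N$. This tends to zero by Eq. (10c).

Second, the orbitals become Gaussian, by the classical argument for sums with independent frequencies [16]. For fixed vectors $\mathbf a,\mathbf a'$ write

$$
\varepsilon^{-1/2}\big[\mathbf a^\dagger\boldsymbol\psi(x,t)+\mathbf a'^\dagger\boldsymbol\psi(y,t)\big]=\sum_\alpha d_\alpha e^{-iE_\alpha t}.
$$

The time average of $\exp(i\,\mathrm{Re}\sum_\alpha d_\alpha e^{-iE_\alpha t})$ is the product of Bessel functions $\prod_\alpha J_0(|d_\alpha|)$. It differs from $\exp(-\sum_\alpha|d_\alpha|^2/4)$ by at most $\sum_\alpha|d_\alpha|^4$. Equations (10) give

$$
\sum_\alpha|d_\alpha|^2\to\mathbf a^\dagger\mathbf C(\xi)\mathbf a+\mathbf a'^\dagger\mathbf C(\eta)\mathbf a',\qquad\sup_\alpha|d_\alpha|\to0 .
$$

Every sequence $\varepsilon\to0$ has a subsequence along which all these limits hold for almost every realization and almost every $(\xi,\eta)$. Along it, the distribution over time of $(\varepsilon^{-1/2}\boldsymbol\psi(x),\varepsilon^{-1/2}\boldsymbol\psi(y),\mathbf P)$ converges to that of $(\mathbf g,\mathbf g',\mathcal P)$. Since $\mathbf g,\mathbf g'\neq0$ almost surely, Eqs. (1) and (2) and bounded convergence give Eq. (7).

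We now draw the consequences, starting with the density. By Eq. (10a), $\varepsilon^{-1}\overline{\rho_B(x,x,t)}$ tends to

$$
\rho(\xi)=\mathrm{Tr}\,\mathbf C(\xi)=\int|\mathbf h(k)|^2p_k(\xi)\,dk. \tag{12}
$$

For the disorder-averaged density this form is known [10,11]. Here it holds in a single realization.

The far tail of $\rho$ is carried by ever larger momenta. To see this, fix $k_0$ and let $\ell_0$ be the maximum of $\ell(k)$ for $|k|\le k_0$. These momenta contribute at most $\exp[-(1+o(1))\eta/8\ell_0]$ to $\rho(\eta)$. Since $\ell(k)\ge2k^2$, there is a bounded interval on which $\ell>2\ell_0$, and it contributes at least $\exp[-(1+o(1))\eta/16\ell_0]$. As $k_0$ is arbitrary, $\rho$ decays more slowly than any exponential. For white noise, Laplace's method with the exponent $k^2/\nu+\eta/16k^2$ gives $\ln\rho(\eta)\sim-\frac12\sqrt{\eta/\nu}$.

At large $|k|$ we have $h_N^2/|\mathbf h|^2\to1$. It follows that

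$$
\mathbf C(\eta)/\rho(\eta)\to\mathbf e_N\mathbf e_N^T\qquad(|\eta|\to\infty), \tag{13}
$$

where $\mathbf e_N$ is the last basis vector. Thus $\mathbf g'/|\mathbf g'|$ tends to $\mathbf e_N$ up to a phase. This is the dominance of the highest orbital suggested in Ref. [4].

We turn to the correlations. Because $p$ is even, $\mathcal P(\xi,\infty)=\mathrm{sgn}(\xi)\,\mathbf Q(\xi)$, where

$$
\mathbf Q(\xi)=\int\mathbf h\mathbf h^T\,q\big(|\xi|/\ell(k)\big)\,dk,\qquad q(s)=2\int_0^sp(s')\,ds' . \tag{14}
$$

By Eqs. (6) and (13), the distribution of $|\mu(\xi,\eta)|$ converges as $\eta\to\infty$ to that of $|\mathbf e_N^T(\mathrm{adj}\,\mathbf Q)\,\mathbf g|/|\mathbf g|$. This is the plateau. We write $|\mathbf g|^{-2}=\int_0^\infty e^{-\lambda|\mathbf g|^2}d\lambda$ and perform the Gaussian average to obtain its mean square:

$$
M_N(\xi)\equiv\lim_{\eta\to\infty}\langle|\mu(\xi,\eta)|^2\rangle
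=\int_0^\infty\frac{\big[(\mathrm{adj}\,\mathbf Q)\,\mathbf C(1+\lambda\mathbf C)^{-1}(\mathrm{adj}\,\mathbf Q)\big]_{NN}}{\det(1+\lambda\mathbf C)}\,d\lambda , \tag{15}
$$

with $\mathbf C$ and $\mathbf Q$ evaluated at $\xi$. Both matrices are positive definite, so $M_N(\xi)>0$ for every $N$ and every $\xi\ne0$. Also $M_N(-\xi)=M_N(\xi)$, so a point of the cloud is equally coherent with the near tail and the far tail.

The correlation length of the disorder enters these formulas only through $S(2k)$. For white noise, rescaling $k$ by $\sqrt\nu$ shows that the distribution of $\mu$ depends only on $N$, $\xi/\nu$, and $\eta/\nu$.

Suppose next that both points move into the tails. Then $\mathcal P\to1$ if they lie on the same side and $\mathcal P\to-1$ if they lie on opposite sides. In either case Eq. (13) gives

$$
\langle|\mu(\xi,\eta)|^2\rangle\to1\qquad(|\xi|,|\eta|\to\infty). \tag{16}
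$$

The two tails are thus fully coherent with each other at almost every instant. The phase of $\mu$ is uniformly distributed, however, so this coherence is lost if the complex quantity $\mu_B$ is averaged over time.

The center behaves differently, because $\mathbf Q(0)=0$. For $\eta>0$ the matrix $\mathcal P(0,\eta)=2\int_\eta^\infty\mathbf C$ is positive. Its trace $n(\eta)=2\int_\eta^\infty\rho$ is the mean number of atoms with $|x|>\eta/\varepsilon$. The matrix $\mathbf P(0,y,t)$ decreases with $y$, so its convergence at finitely many points extends to convergence uniform in $y$. The inequality between the geometric and arithmetic means then yields

$$
\limsup_{\varepsilon\to0}\ \mathbb E\ \overline{\sup_{y\ge\eta/\varepsilon}\|\mathrm{adj}\,\mathbf P(0,y,t)\|}\ \le\Big(\frac{n(\eta)}{N-1}\Big)^{N-1}. \tag{17}
$$

This bounds $|\mu_B(0,y,t)|$, and the right side tends to zero as $\eta\to\infty$. For the potentials (3), a plateau measured from the center is therefore an effect of finite disorder strength.

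The reason is that every linear combination of the orbitals ends up divided equally between the two half-lines, whatever its initial velocity. The same loss of directional memory underlies the quantum boomerang effect [17]. This is consistent with the small cofactors, of order $10^{-4}$, reported in Ref. [4].

Finally we consider large particle numbers, taking the limit $N\to\infty$ in Eq. (15). For white noise set $k_F^2=2\nu N$ and $\xi=s\,\ell(k_F)$ with $s>0$ fixed. Then

$$
\lim_{N\to\infty}\frac{\ln M_N}{2N}=-I(s),\qquad
I(s)=-\frac2\pi\int_{-1}^1\sqrt{1-\kappa^2}\,\ln q(s/\kappa^2)\,d\kappa>0 . \tag{18}
$$

At small $s$ we have $q(s)\simeq s/3$, so the root-mean-square plateau is reduced by a factor $e^{-I(s)}\simeq4es/3$ per particle.

To derive Eq. (18), put $\kappa=k/k_F$ and write $[f]=\int\mathbf h\mathbf h^Tf(\kappa)\,dk$. Then $\mathbf Q=[q(s/\kappa^2)]$ and $\ell(k_F)\mathbf C=[\kappa^{-2}p(s/\kappa^2)]$. With $\mathbf b=\mathbf Q^{-1}\mathbf e_N$ we have $M_N=(\det\mathbf Q)^2\langle|\mathbf b^\dagger\mathbf g|^2/|\mathbf g|^2\rangle$. The Cauchy-Schwarz inequality and $\langle|\mathbf b^\dagger\mathbf g|\rangle^2=\frac\pi4\mathbf b^\dagger\mathbf C\mathbf b$ give

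$$
\frac\pi4\,\frac{\mathbf b^\dagger\mathbf C\mathbf b}{\mathrm{Tr}\,\mathbf C}\le\frac{M_N}{(\det\mathbf Q)^2}\le|\mathbf b|^2. \tag{19}
$$

The kinetic energy of any normalized combination of the $h_j$ is below $k_F^2$, so $[\kappa^2]\le1$. At least three quarters of its weight then lies in $|\kappa|\le2$. Hence $\mathbf Q\ge\frac34q(s/4)$, and $|\mathbf b|$ is bounded uniformly in $N$.

Equation (4) implies $1-q\le16p$. Using this, $\mathbf Q\le1$, and the Cauchy-Schwarz inequality once more, we find

$$
(1-\mathbf Q)_{NN}\le\mathbf b^\dagger(1-\mathbf Q)\mathbf b\le16\,\mathbf b^\dagger[p(s/\kappa^2)]\mathbf b\le16\,|\mathbf b|\sqrt{\ell(k_F)\,\mathbf b^\dagger\mathbf C\mathbf b/6}.
$$

The left side has a positive limit, because $h_N^2\,dk$ tends to the arcsine distribution in $\kappa$. Moreover $\ell(k_F)\mathrm{Tr}\,\mathbf C=O(N)$, since $\kappa^{-2}p(s/\kappa^2)$ is bounded. The middle term of Eq. (19) therefore lies between $\mathrm{const}/N$ and a constant.

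It remains to estimate $\det\mathbf Q$. By Andréief's identity it is the average of $\exp\mathrm{Tr}f(X)$, with $f(\kappa)=\ln q(s/\kappa^2)$, over Hermitian matrices $X$ with weight $\exp(-2N\,\mathrm{Tr}X^2)$. The derivative of $f$ is bounded, since $|f'|=4s^{-1/2}r^{3/2}p(r)/q(r)$ with $r=s/\kappa^2$. Thus $\mathrm{Tr}f(X)$ has Lipschitz constant $\sqrt N\|f'\|_\infty$ in Gaussian coordinates of variance $1/4N$. By Jensen's inequality and Gaussian concentration [18], $\ln\det\mathbf Q$ exceeds the mean of $\mathrm{Tr}f(X)$ by an amount between $0$ and $\|f'\|_\infty^2/8$. Wigner's semicircle law now gives Eq. (18).

## IV. Conclusion

We have obtained the exact weak-disorder distribution of the first-order coherence of a released Tonks-Girardeau gas, for every particle number. The coherence reaches a plateau in the tails, with the height given by Eq. (15). This height tends to zero as the reference point approaches the center, and to one as it moves into either tail. For white noise the plateau is exponentially small in $N$ inside the cloud, with the rate (18).

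Our proof covers white noise and the Gaussian potentials (3). It does not cover the non-Gaussian, band-limited potential simulated in Ref. [4]. It also gives no rate of convergence in $\varepsilon$, so the size of the central plateau at finite disorder remains to be determined.

## Appendix A: Properties of the disordered potential

*Initial state.* Let $\mathcal V(x)=\int_0^xV_D$. Almost surely $|\mathcal V(x)|\le\sqrt\varepsilon\,\Xi\,(1+|x|)$, with a finite $\Xi$ independent of $\varepsilon$ and $L$. For $u$ vanishing at the walls,

$$
\Big|\int V_D|u|^2\Big|=\Big|\int\mathcal V\,(|u|^2)'\Big|\le2\sqrt\varepsilon\,\Xi\,\|(1+|x|)u\|\,\|u'\| .
$$

For white noise this integration by parts defines the potential term. The trapped Hamiltonian therefore lies between $1\pm O(\sqrt\varepsilon)$ times that of the oscillator in the box. By the min-max principle its first $N$ eigenvalues, and then its eigenfunctions in $L^2$, converge to those of the oscillator. We fix the phases of the orbitals so that their Fourier transforms converge to $h_j$.

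*Independence of the levels.* Let $n_\alpha$ be integers, not all zero, with only finitely many nonzero. We first show that $\sum_\alpha n_\alpha\phi_\alpha^2\not\equiv0$, using the standard recursion for squared eigenfunctions. The function $\pi_\alpha=\phi_\alpha'-\mathcal V\phi_\alpha$ obeys $\pi_\alpha'=-(\mathcal V^2+E_\alpha)\phi_\alpha-\mathcal V\pi_\alpha$. Let $F_j,G_j,R_j$ be the sums of $n_\alpha E_\alpha^j$ times $\phi_\alpha^2$, $\phi_\alpha\pi_\alpha$, $\pi_\alpha^2$, respectively. Then

$$
F_j'=2G_j+2\mathcal VF_j,\qquad G_j'=R_j-\mathcal V^2F_j-F_{j+1},\qquad R_j'=-2\mathcal V^2G_j-2G_{j+1}-2\mathcal VR_j .
$$

If $F_j\equiv0$, these equations give in turn $G_j=0$, $R_j=F_{j+1}$, and $F_{j+1}'=-F_{j+1}'$. Since $F_{j+1}$ vanishes at the walls, $F_{j+1}\equiv0$. So $F_0\equiv0$ would force every $F_j$ to vanish. This is impossible, because the levels are distinct and their Vandermonde matrix is invertible.

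Now expand $dB/dx=\sum_ia_ie_i$ in an orthonormal basis of bounded functions on $[-L-\sigma,L]$. The $a_i$ are independent standard normal variables. The sum $\sum n_\alpha E_\alpha$ is analytic in each $a_i$, with derivative $\sqrt\varepsilon\int F_0\,(w*e_i)$. These derivatives cannot all vanish, because $F_0\not\equiv0$ and $S>0$. As a function of one $a_i$, the sum has only countably many zeros with nonzero derivative. By Fubini's theorem it is almost surely nonzero. There are countably many choices of the $n_\alpha$, so the levels are almost surely rationally independent.

## Appendix B: Eigenstates in a narrow energy window

The limiting operator in this appendix is that of Refs. [12–14]. We give a direct derivation, because we need the limit at two energies jointly and uniformly in $L$.

Fix $k>0$ and write $E=k^2+\varepsilon z$. We describe a real solution of $Hu=Eu$ by $\zeta=e^{-ikx}(u'/k+iu)$, which obeys

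$$
\zeta'=(V_D-\varepsilon z)\,\mathcal N\zeta,\qquad\mathcal N(x)\zeta=\frac{\zeta-e^{-2ikx}\zeta^*}{2ik}. \tag{B1}
$$

We regard $\zeta$ as a vector in $\mathbb R^2$, and extend the equation to $\mathbb C^2$ for complex $z$. Let $T(\xi,z)$ be the propagator from $0$ to $x=\xi/\varepsilon$; it has unit determinant. An eigenstate is specified by $z_\alpha$ and $v_\alpha=\varepsilon^{-1/2}\zeta(0)$, through

$$
\phi_\alpha(x)=\sqrt\varepsilon\,\mathrm{Im}\,[e^{ikx}\zeta_\alpha(\xi)],\qquad\zeta_\alpha(\xi)=T(\xi,z_\alpha)v_\alpha . \tag{B2}
$$

Define the measures

$$
\Sigma=\sum_\alpha v_\alpha v_\alpha^T\,\delta_{z_\alpha},\qquad\Sigma^{(2)}=\sum_\alpha(v_\alpha v_\alpha^T)^{\otimes2}\,\delta_{z_\alpha}.
$$

We show that $(T,\Sigma,\Sigma^{(2)})$ converges in law, jointly for any two values $k\ne k'$. The convergence is locally uniform for $T$, and against continuous functions of compact support for the measures. The limits at $k$ and $k'$ are independent once a rotation is removed from $T$.

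*1. The propagator.* We use the corrector method [19]. Let $\mathcal F_x$ be the history of $B$ up to $x$, and set

$$
Y(x)=\int_x^{x+\sigma}\mathcal N(y)\,\mathbb E[U(y)|\mathcal F_x]\,dy,\qquad\tilde{\mathcal N}(x)=\int w(y)\,\mathcal N(x+y)\,dy .
$$

Then $dY=\tilde{\mathcal N}dB-U\mathcal N dx$, so that at $z=0$

$$
d\big[(1+\sqrt\varepsilon\,Y)\zeta\big]=\big(\sqrt\varepsilon\,\tilde{\mathcal N}dB+\varepsilon\,YU\mathcal N\,dx\big)\zeta . \tag{B3}
$$

For white noise the terms containing $Y$ are absent, and there is no Itô correction since $\mathcal N^2=0$.

On bounded intervals of $\xi$, the Gaussian process $\sqrt\varepsilon\,Y$ tends to zero uniformly in probability. The noise term tends to $\zeta\,dW/2ik+(2\ell)^{-1/2}\zeta^*dZ$. Here $W$ is a real Brownian motion and $Z$ is a circular complex one with $\mathbb E|dZ|^2=d\xi$. They come from the Fourier components $0$ and $2k$ of $dB$, so $W$, $Z_k$, and $Z_{k'}$ are independent.

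The drift in Eq. (B3) has a finite range of dependence. By the law of large numbers it tends to $c\,\zeta\,d\xi$, where

$$
c=-\frac1{4k^2}\int_0^\infty\mathbb E[U(0)U(y)]\,(1-e^{-2iky})\,dy,\qquad\mathrm{Re}\,c=\frac{S(2k)-1}{8k^2}.
$$

The theorem of Kurtz and Protter [20] states that solutions of linear Itô equations converge in law with their continuous driving processes, provided the mean quadratic variations and the mean total variations of the drifts stay bounded on compact intervals. These conditions hold in Eq. (B3), stopped when $\sqrt\varepsilon\|Y\|$ reaches $1/2$. The real part of $c$ is exactly the correction that converts the limit to Stratonovich form.

To include $z$, note that $T(\xi,0)^{-1}T(\xi,z)$ solves a linear ordinary differential equation with coefficient $-zT(\xi,0)^{-1}\mathcal NT(\xi,0)$. In this coefficient $\mathcal N$ averages to $1/2ik$. Hence $T$ converges locally uniformly in $(\xi,z)$.

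We now remove from $\zeta$ the phase factor $\exp[i(\xi\,\mathrm{Im}\,c-W/2k)]$ and absorb the resulting phase into $dZ$. The limit equation becomes

$$
d\zeta=\frac{iz}{2k}\,\zeta\,d\xi+(2\ell)^{-1/2}\,\zeta^*\circ dZ . \tag{B4}
$$

Given $W$, the rotated noises at $k$ and $k'$ are still independent complex Brownian motions. The two copies of Eq. (B4) are therefore independent. For real $z$, Itô's formula gives

$$
d\ln|\zeta|^2=\frac{d\xi}{2\ell}+\frac{d\beta}{\sqrt\ell},\qquad d\arg\zeta=\frac{z\,d\xi}{2k}+\frac{d\beta'}{2\sqrt\ell}, \tag{B5}
$$

with independent standard Brownian motions $\beta,\beta'$.

*2. The spectral measure.* By Skorokhod's representation we may suppose that $T$ converges almost surely. Then $\varepsilon\int u\tilde u\,dx\to\frac12\int\zeta\cdot\tilde\zeta\,d\xi$ on bounded intervals of $\xi$, for any two solutions whose initial vectors and values of $z$ converge.

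For $\mathrm{Im}\,z>0$ let $u_\pm$ be the solutions vanishing at $\pm L$, with unit initial vectors $v_\pm\in\mathbb C^2$. Green's identity reads

$$
k\,\mathrm{Im}(v_{\pm,1}v_{\pm,2}^*)=\varepsilon\,\mathrm{Im}\,z\int_0^{\pm L}|u_\pm|^2dx . \tag{B6}
$$

The left side is bounded. By Fatou's lemma, every limit point of $v_\pm$ gives a solution of Eq. (B4) that is square integrable on the corresponding half-line. Such a solution is unique up to a factor, because the Wronskian of two of them is constant and integrable. The two limits are not parallel, since Eq. (B6) has strictly opposite signs for them.

The Green matrix

$$
\mathcal G(z)=\frac{v_+v_-^T+v_-v_+^T}{2k\det(v_-,v_+)}
$$

therefore converges. Its spectral measure is $\Sigma$, so $\Sigma$ converges to a limit determined by Eq. (B4) alone.

*3. Localization, uniformly in $L$.* We claim that

$$
\lim_{M\to\infty}\limsup_{\varepsilon\to0}\ \mathbb E\min(1,\tau_M)=0,\qquad
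\tau_M=\sum_{|z_\alpha|\le2}|v_\alpha|^2\int_{|x|>M/\varepsilon}\phi_\alpha^2 . \tag{B7}
$$

Fix a real $z$ with $|z|\le2$, and divide the line into cells of length $1/\varepsilon$. With $\hat\zeta=\zeta/|\zeta|$, consider $\ln|\zeta|^2+2\sqrt\varepsilon\,\hat\zeta\cdot Y\hat\zeta$. Its martingale part has integrand $O(\sqrt\varepsilon)$. Its drift is $O(\varepsilon)(1+\|Y\|)(1+|U|)$, and simply $O(\varepsilon)$ for white noise. So the largest change of $\ln|\zeta|^2$ within a cell has all its moments bounded, uniformly in $\varepsilon$.

Follow $u_-$ from the left wall. If the first stretch of length $\sigma$ is omitted from a cell, the remaining propagator is independent of the potential to the left of that cell. By step 1, Eq. (B5), and the moment bound, this propagator increases $\ln|\zeta|^2$ by at least $1/3\ell$ in conditional mean when $\varepsilon$ is small, for every incoming direction. The errors due to the omissions are bounded by variables that tend to zero in fourth mean and are independent for nonadjacent cells.

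Burkholder's fourth-moment inequality now shows that, except with probability $O(n^{-2})$, the growth over $n$ consecutive cells exceeds $n/4\ell$ and the change within the preceding cell is below $n/8\ell$. We apply this to the $n$ cells ending at $x=-2/\varepsilon$ and sum over $n\ge M-2$. With probability $1-O(1/M)$,

$$
\varepsilon\int_{-L}^{-M/\varepsilon}u_-^2\,dx\le e^{-M/9\ell}\,|\zeta_-(x=-2/\varepsilon)|^2 . \tag{B8}
$$

The mirror statement holds for $u_+$, since the law of $U$ is reflection invariant. Let $\mathcal B$ be the set of $z\in[-2,2]$ for which either statement fails. Then $\limsup_{\varepsilon\to0}\mathbb E|\mathcal B|=O(1/M)$.

The eigenstates with $z_\alpha\notin\mathcal B$ contribute to $\tau_M$ at most

$$
2e^{-M/9\ell}\sup_{|\xi|,|z|\le2}\|T\|^2\Big(\sum_{|z_\alpha|\le2}|v_\alpha|^2\Big)^2 .
$$

For large $M$ this is small in probability, by steps 1 and 2.

For the other eigenstates we use Kotani's spectral averaging argument [21]. If $H_a=H_0+a\Omega$ with bounded $\Omega\ge0$, then for every vector $f$ and every set of energies $J$,

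$$
\int\big(\Omega^{1/2}f,\,1_J(H_a)\,\Omega^{1/2}f\big)\,da\le|J|\,\|f\|^2 . \tag{B9}
$$

We take the standard normal variable $a=\sqrt\varepsilon\,[B(1/\varepsilon)-B(0)]$ and $\Omega=\varepsilon\,w*1_{[0,1/\varepsilon]}$. Then $V_D-a\Omega$ is independent of $a$. So is $\mathcal B$, which depends only on the potential at $|x|\ge2/\varepsilon$.

For $0<\delta<1$, let $f_1,f_2$ equal $\sqrt{\varepsilon/\delta}\,\sin kx$ and $\sqrt{\varepsilon/\delta}\,\cos kx$ on $[\sigma,\delta/\varepsilon]$, and zero elsewhere. On this interval $\Omega=\varepsilon$. Equation (B9) with $J=k^2+\varepsilon\mathcal B$ gives

$$
\mathbb E\sum_{z_\alpha\in\mathcal B}\big[(f_1,\phi_\alpha)^2+(f_2,\phi_\alpha)^2\big]\le\mathbb E|\mathcal B| .
$$

Suppose that $\|T-1\|\le1/4$ for $0\le\xi\le\delta$ and $|z|\le2$. By Eq. (B2), the bracket is then at least $\delta|v_\alpha|^2/25$ for small $\varepsilon$. By step 1, this event has probability close to one when $\delta$ is small. Letting $M\to\infty$ and then $\delta\to0$ proves Eq. (B7).

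*4. Levels do not merge.* Along a subsequence we may suppose that $T$ and all the $\tau_M$, with integer $M$, converge almost surely. By Eq. (B7), the limits of $\tau_M$ decrease to zero as $M\to\infty$.

Fix $M$, and call an eigenstate with $|z_\alpha|\le2$ *inner* if its probability outside $|\xi|\le M$ is at most $1/4$. The other eigenstates have total weight $\sum|v_\alpha|^2\le4\tau_M$. The inner ones have $|v_\alpha|$ bounded below, so their number is bounded. Along a further subsequence each of them converges to a solution of Eq. (B4) that is square integrable on the whole line.

Two inner eigenstates cannot have the same limiting $z$. If they did, their limits would be proportional, and their overlap within $|\xi|\le M$ would approach at least $3/4$ in magnitude. Orthogonality bounds this overlap by $1/4$.

Thus on $(-2,2)$ the limit of $\Sigma$ consists of these distinct atoms and a remainder of weight at most $4\tau_M$. Dropping the remainder changes $\Sigma^{(2)}$ by $O(\tau_M)$, both before and after the limit. Letting $M\to\infty$, we conclude that the limit of $\Sigma$ is a sum of rank-one atoms and that $\Sigma^{(2)}$ converges to the sum of their tensor squares.

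*5. The mean weight.* Let $\Theta\ge0$ be continuous, with support in $[-1,1]$ and unit integral. We show that in the limit

$$
\mathbb E\sum_\alpha\Theta(z_\alpha)\,v_\alpha v_\alpha^T\,\tfrac12|\zeta_\alpha(\xi)|^2=\frac{p_k(\xi)}{2\pi k}\,\mathbb 1_{2\times2}. \tag{B10}
$$

Following Ref. [13], consider Eq. (B4) on $[-R,R]$, with independent uniform boundary angles and the normalization $\frac12\int|\zeta_\alpha|^2=1$. Let $\zeta$ be the solution satisfying the left boundary condition. Averaging over the right angle replaces $\sum_\alpha$ by $\pi^{-1}\int dz\,\partial_z\arg\zeta(R)$. Here

$$
\partial_z\arg\zeta(R)=\frac{\int_{-R}^R|\zeta|^2}{2k|\zeta(R)|^2},\qquad|v_\alpha|^2=\frac{2|\zeta(0)|^2}{\int_{-R}^R|\zeta|^2}.
$$

So $\sum_\alpha|v_\alpha|^2$ becomes $(\pi k)^{-1}\int dz\,|\zeta(0)|^2/|\zeta(R)|^2$.

By Eq. (B5), the last ratio is the Girsanov density that reverses the drift of $\ln|\zeta|^2$ on $[0,R]$. Under this weight the direction of $v_\alpha$ is uniform and independent of the envelope. The envelope is $|\zeta(\xi)/\zeta(0)|^2=e^{X(\xi/\ell)}$, where $X(s)$ is a two-sided standard Brownian motion minus $|s|/2$.

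This representation implies Eq. (B7) for these intervals as $R\to\infty$, so steps 2 and 4 apply to them. The expectations converge as well. Indeed, Eq. (B6) gives $\|\mathcal G(i)\|\le\sup_{|\xi|\le1}\|T(\xi,i)\|^2$, which bounds $\Sigma([-1,1])$ up to a constant, and the solutions of the linear equation (B4) have moments of all orders. We obtain Eq. (B10) with

$$
p(s)=\mathbb E\ \frac{e^{X(s)}}{\int_{-\infty}^\infty e^{X(s')}ds'} . \tag{B11}
$$

To identify this with Eq. (4) we use the Liouville method [22]. Dufresne's identity [23] states that $2/\int_0^\infty e^X$ is a standard exponential variable. Hence $\mathbb E\exp(-e^y\int_0^\infty e^X)=rK_1(r)$ with $r=\sqrt8\,e^{y/2}$. Write the reciprocal of the denominator in Eq. (B11) as $\int dy\,e^y\exp(-e^y\int e^X)$. Splitting the integral of $e^X$ at $0$ and $s>0$, and removing the drift on $[0,s]$, we find from the Feynman-Kac formula

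$$
p(s)=e^{-s/8}\int f\,e^{-s(-\frac12\partial_y^2+e^y)}f\,dy,\qquad f=\frac{r^2K_1(r)}{\sqrt8}.
$$

The operator in parentheses has eigenfunctions $K_{i\omega}(r)$, eigenvalues $\omega^2/8$, and spectral weight $\pi^{-2}\omega\sinh(\pi\omega)\,d\omega$. The overlaps are

$$
\int fK_{i\omega}\,dy=\frac1{\sqrt2}\int_0^\infty rK_1(r)K_{i\omega}(r)\,dr=\frac{\pi^2(1+\omega^2)}{4\sqrt2\,(1+\cosh\pi\omega)},
$$

and Eq. (4) follows.

## Appendix C: Summation over the energy windows

We now prove Eqs. (10). The idea that decorrelation between frequencies leads to self-averaging is familiar from waves in randomly layered media [19].

If the initial orbitals change by $\delta$ in $L^2$, the Cauchy-Schwarz inequality shows that the left sides of Eqs. (10) change by $O(\delta)$, uniformly in $\varepsilon$. By Appendix A we may therefore replace the orbitals by a fixed vector $\mathbf f$ of orthonormal functions with compact support. We replace $\mathbf h\mathbf h^T$ in Eq. (5) accordingly by $\hat{\mathbf f}\hat{\mathbf f}^\dagger$, where $\hat{\mathbf f}$ is the unitary Fourier transform. On the support of $\mathbf f$ we have $T\to1$, so Eq. (B2) gives

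$$
\frac{\mathbf c_\alpha}{\sqrt\varepsilon}=\frac{\sqrt{2\pi}}{2i}\big[v_\alpha\hat{\mathbf f}(-k)-v_\alpha^*\hat{\mathbf f}(k)\big]+o(|v_\alpha|) \tag{C1}
$$

in probability, uniformly for $|z_\alpha|\le1$. Here $v_\alpha$ is read as a complex number.

We introduce two cutoffs $K,K'$ and the weights

$$
\chi_k=\Big[1-\frac1{K'}\Big(\sum_\alpha\Theta(z_\alpha)|v_\alpha|^4+\sup_{|\xi|\le K,\,|z|\le1}\|T\|\Big)\Big]_+,\qquad
\theta_\alpha=\frac1\varepsilon\int_{1/K}^K\chi_k\,\Theta(z_\alpha)\,2k\,dk .
$$

Recall that $z_\alpha$, $v_\alpha$, and $T$ depend on $k$. Since $z_\alpha=(E_\alpha-k^2)/\varepsilon$, we have $0\le\theta_\alpha\le1$. Inserting $\theta_\alpha$ into the sum that defines $\Gamma$ gives

$$
\tilde\Gamma(\xi,\eta)=\int_{1/K}^Kk\,dk\ \chi_k\sum_\alpha\Theta(z_\alpha)\frac{\mathbf c_\alpha\mathbf c_\alpha^\dagger}{\varepsilon}\,
\mathrm{Re}\Big[e^{ik(\xi-\eta)/\varepsilon}\zeta_\alpha(\xi)\zeta_\alpha(\eta)^*-e^{ik(\xi+\eta)/\varepsilon}\zeta_\alpha(\xi)\zeta_\alpha(\eta)\Big]. \tag{C2}
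$$

For $|\xi|,|\eta|\le K$, each entry is a sum of terms $\int e^{ik\lambda/\varepsilon}A_\varepsilon(k)\,dk$ with $\lambda=\pm\xi\pm\eta$. The cutoff bounds $A_\varepsilon$ by a nonrandom constant. By Appendix B and Eq. (C1), $\mathbb E[A_\varepsilon(k)A_\varepsilon(k')^*]$ converges for $k\ne k'$. Dominated convergence and the Riemann-Lebesgue lemma then show that every term with $\lambda\ne0$ tends to zero in mean square. In particular, $\tilde\Gamma(\xi,\eta)\to0$ for $\xi\ne\pm\eta$.

For $\xi=\eta\ne0$ only the term containing $|\zeta_\alpha(\xi)|^2$ survives. It is unaffected by the rotation removed in Eq. (B4), so its limits at $k\ne k'$ are independent. The variance of its integral over $k$ therefore vanishes, and $\tilde\Gamma(\xi,\xi)$ converges in mean square to a nonrandom matrix $\tilde{\mathbf C}(\xi)$. By Eqs. (B10) and (C1), as $K'\to\infty$ this matrix increases to

$$
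\int_{1/K}^K2k\,dk\ \frac\pi2\big[\hat{\mathbf f}(k)\hat{\mathbf f}(k)^\dagger+\hat{\mathbf f}(-k)\hat{\mathbf f}(-k)^\dagger\big]\frac{p_k(\xi)}{\pi k},
$$

which in turn increases to $\mathbf C(\xi)$ as $K\to\infty$.

Conservation of the particle number now removes the cutoffs. The difference $\Gamma-\tilde\Gamma$ has the form (9) with nonnegative weights $1-\theta_\alpha$. If $\Delta(\xi)$ is its trace at $\eta=\xi$, then its norm at $(\xi,\eta)$ is at most $\sqrt{\Delta(\xi)\Delta(\eta)}$. Since $\int\mathrm{Tr}\,\Gamma(\xi,\xi)\,d\xi=N$,

$$
\mathbb E\Big[\int_{|\xi|\le K}\Delta\,d\xi+\int_{|\xi|>K}\mathrm{Tr}\,\Gamma(\xi,\xi)\,d\xi\Big]\to N-\int_{|\xi|\le K}\mathrm{Tr}\,\tilde{\mathbf C}\,d\xi . \tag{C3}
$$

The right side vanishes as $K'\to\infty$ and then $K\to\infty$, because $\int\mathrm{Tr}\,\mathbf C\,d\xi=N$. This proves Eqs. (10a) and (10b).

Finally, a single eigenstate enters Eq. (C2) only through an interval of $k$ of length $O(\varepsilon)$, on which its contribution is bounded. Hence $m(\xi)\le O(\varepsilon)+\Delta(\xi)$ for $|\xi|\le K$, while $m(\xi)\le\mathrm{Tr}\,\Gamma(\xi,\xi)$ everywhere. Equation (C3) then gives Eq. (10c).
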